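\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Odd}{\mathbb{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

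\title{A Riesz basis of pure Gaussian wavepackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 46B15, 47A53, 81R30}
\keywords{Gaussian wavepackets, Riesz basis, Balian--Low theorem, metaplectic representation}

\begin{document}
\begin{abstract}
We construct a Riesz basis of $L^2(\R^d)$ in which every element is a single translated, modulated and dilated Gaussian. In dimension one, all but finitely many elements are given by a closed formula. We show that the coefficients of the expansion characterize smoothness and decay up to any prescribed order, and that the eccentricity of the packets grows at the slowest possible rate, up to a logarithmic factor.
\end{abstract}
\maketitle

\section{Introduction}

Gaussians minimize the uncertainty product, and their Fourier transforms, inner products and evolutions under quadratic Hamiltonians are known in closed form. Von Neumann \cite{vN} and Gabor \cite{Ga} proposed to expand arbitrary functions into Gaussians, with one term for each unit of phase-space volume. Their expansion is unstable. Stability is usually restored by using more Gaussians than necessary, or by replacing each Gaussian with a combination of several. The starting point of this article is the work of de Hoop, Gr\"ochenig and Romero \cite{dHGR}, who obtained exact expansions in parabolic Gaussian wavepackets with both devices: their window is a finite sum of Gaussians, and their lattice of translations must be sufficiently dense. We show that a stable Gaussian expansion needs neither.

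By a \emph{Gaussian} on $\R^d$ we mean a function of unit $L^2$-norm of the form
\begin{align}
\label{eq_gauss}
g(x)=C e^{-\pi (x-u)\cdot\Omega(x-u)}e^{2\pi i\omega\cdot x},
\end{align}
where $\Omega$ is a complex symmetric matrix with positive definite real part and $u,\omega\in\R^d$. Its \emph{center} and its \emph{spread} are
\[
z(g):=(u,\omega),\qquad
\lambda(g):=\big(\norm{\abs{x-u}\,g}_2^2+\norm{\abs{\xi-\omega}\,\widehat g}_2^2\big)^{1/2}.
\]
Two Gaussians are never orthogonal, so the natural aim is a \emph{Riesz basis}, that is, a complete sequence $\{g_n\}$ such that
\begin{align}
\label{eq_riesz}
A\sum_n\abs{b_n}^2\le\Big\lVert\sum_n b_ng_n\Big\rVert_2^2\le B\sum_n\abs{b_n}^2
\end{align}
for some $0<A\le B<\infty$ and all finite sequences $b$. Theorems of Balian--Low type rule this out when the spreads are bounded.

We let the spreads grow. Given $\sigma>0$, consider the three windows
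\[
\varphi_c(x):=(2/\sigma)^{1/4}e^{-\pi x^2/\sigma}e^{2\pi icx},\qquad (x\in\R,\ c\in\{0,\pm\tfrac32\}),
\]
and the packets
\begin{align}
\label{eq_packets}
\varphi_{0,c,m}(x):=m^{1/4}\varphi_c(\sqrt m\,x-m),\qquad
\varphi_{j,c,m}:=\F^{-j}\varphi_{0,c,m},
\end{align}
where $\F$ is the Fourier transform, $0\le j\le3$, and $m\in\Odd:=\{1,3,5,\dots\}$. Near the origin of phase space we use finitely many translates of the standard Gaussian instead. The full system is
\begin{align}
\label{eq_system}
\G:=\big\{\varphi_{j,c,m}\ \big|\ 0\le j\le 3,\ c\in\{0,\pm\tfrac32\},\ m\in\Odd,\ m\ge m_0\big\}
\cup\big\{2^{1/4}e^{-\pi(x-u)^2}\ \big|\ u\in E\big\}.
\end{align}

Our main result is Theorem~\ref{th_basis}: \emph{for every $\sigma\ge8$ there are $m_0$ and a finite set $E\subseteq\R$ such that $\G$ is a Riesz basis of $L^2(\R)$.} Tensor products give a Riesz basis of Gaussians in every dimension. Thus each square-integrable function has a unique and stable expansion into packets that attain equality in Heisenberg's inequality.

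The construction comes from the cross in Figure~\ref{fig_cross}. Its twelve edges divide the time-frequency plane into twelve sectors, one for each pair $(j,c)$. The packet $\varphi_{0,c,m}$ lies along the segment $\{\sqrt m\}\times\sqrt m\,[c-\frac12,c+\frac12]$, and consecutive segments enclose area one. At this density, aliasing moves the content of each sector by the shear that carries one end of its edge to the other. Along the boundaries of the sectors the aliased term is as large as the main term, so it cannot be treated as an error. We follow it around the cross instead. The shears alternate between
\begin{align}
\label{eq_shears}
p(x,\xi):=(x,\xi+x)\quad\text{and}\quad p'(x,\xi):=(x-\xi,\xi),
\end{align}
and $(p'p)^6=I$. Hence the aliased term returns exactly to its starting point after twelve steps. The operators that implement the shears have product $-I$, and this sign rules out the cancellation that would destroy stability.

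\begin{figure}
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \r in {0,90,180,270}{
\begin{scope}[rotate=\r]
\draw[gray] (0,0)--(3,-1.5) (0,0)--(3,1.5) (0,0)--(2.4,2.4);
\draw[very thick] (2,-1)--(2,1)--(1,1)--(1,2);
\end{scope}}
\node at (2.7,0) {$S_1$};
\node at (2.35,1.7) {$S_2$};
\node at (1.7,2.35) {$S_3$};
\node at (0,2.7) {$S_4$};
\node at (2.35,-1.72) {$S_{12}$};
\end{tikzpicture}
\caption{The twelve sectors in the $(x,\xi)$-plane. The packets of each sector are parallel to its edge.}
\label{fig_cross}
\end{figure}

We then study the quality of the expansion. Theorem~\ref{th_decay} shows that, if $\sigma\ge8+14s$, the decay of the coefficients characterizes the functions with $s$ derivatives and decay of order $s$ in $L^2$. For these functions, truncated expansions converge at the optimal linear rate and can be computed from uniformly well-conditioned systems of equations.

Finally, we show that two features of the construction are forced. The elements of our basis satisfy $\lambda(g)\asymp1+\abs{z(g)}$. By Theorem~\ref{th_spread}, no Riesz basis of Gaussians improves on this by a factor $\log^2(2+\abs{z(g)})$. By Proposition~\ref{prop_gap}, no such basis is close to an orthonormal one.

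The finite correction in \eqref{eq_system} comes from a compactness argument, and we obtain no numerical values for $m_0$, $E$ or the Riesz bounds. Also, the packets do not obey the parabolic scaling of \cite{dHGR}, and we make no claim about wavefront sets.

\subsection{Related work}
For Gaussians of a fixed width on the line, the density theorems of Lyubarskii \cite{Ly} and Seip \cite{Se} show that no set of centers gives a Riesz basis. Gr\"ochenig and Malinnikova \cite{GM}, developing an argument of Steger, excluded all Riesz bases of $L^2(\R^d)$ whose centered time and frequency moments of some order larger than $2d$ are bounded. This covers Gaussians of bounded spread. See \cite{GOR,CP} for further results of Balian--Low type.

The closest positive results give up purity. The Wilson bases of Daubechies, Jaffard and Journ\'e \cite{DJJ} and the Gaussian bases of Coifman and Meyer \cite{CM} pair the frequencies $\omega$ and $-\omega$; a recent numerical application is \cite{CIP}. Bourgain \cite{Bo} constructed orthonormal bases whose uncertainty products exceed the minimum by an arbitrarily small amount. Gaussians of variable width are widely used as redundant dictionaries, in signal analysis \cite{MZ} and in wave propagation \cite{CF,QY,ACT,dHGR}. To our knowledge, it was not known in any dimension whether the set of all Gaussians contains a Riesz basis.

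Several ingredients of the proof have antecedents. Splitting an operator into a multiplier and aliasing terms by Poisson summation is Daubechies' method \cite{Da}, also used in \cite{dHGR}. Nodes at square roots of integers, and the resulting action of a modular group, appear in the Fourier interpolation formula of Radchenko and Viazovska \cite{RV}; related dynamics occur in \cite{HM}. In our picture their group, generated by $p^2$ and a quarter turn, corresponds to a square, whose four shears do not multiply to the identity. The link between $(p'p)^6=I$ and lattice polygons is explained in \cite{PR}. In finite dimensions, Gaussian Gabor systems can be bases at the critical density, subject to a parity condition \cite{ABHLS}; our sign plays a similar role. Algebras generated by pseudodifferential and metaplectic operators are studied in \cite{SS}. The proof of Theorem~\ref{th_spread} is an index version of the commutator argument of Battle \cite{Ba} and Steger, and uses the Bott--Dirac operator \cite{HKT}.

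\subsection{Organization}
Section~\ref{sec_family} contains the estimates for the packets of one sector. In Section~\ref{sec_basis} we assemble the twelve sectors, prove a criterion for general windows, and verify it for Gaussians. Section~\ref{sec_decay} treats the decay of the coefficients and finite approximations. Section~\ref{sec_constraints}, which is independent of the construction, gives the two constraints on Gaussian bases.

\vspace{3mm}

\textbf{Notation:} We use $\F f(\xi)=\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$, $\br{z}=(1+\abs z^2)^{1/2}$ and $J(x,\xi)=(-\xi,x)$. For bounded operators, $\equiv$ denotes equality up to a compact operator. Let $X_l$ be multiplication by $x_l$, let $D_l=(2\pi i)^{-1}\partial_l$, and let $H=\sum_l(X_l^2+D_l^2)$. The Hermite functions $h_\alpha$ satisfy $Hh_\alpha=\frac{2\abs\alpha+d}{2\pi}h_\alpha$. The Shubin--Sobolev space $Q^s$ has norm $\norm{H^{s/2}f}_2$. For $s\ge0$ this norm is equivalent to $\norm{\br{x}^sf}_2+\norm{\br{\xi}^s\widehat f}_2$.

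On the line we set
\[
Uf(x):=-e^{\pi ix^2}f(x),\qquad \Op(a)f(x):=\int a(x,\xi)\widehat f(\xi)e^{2\pi ix\xi}\,d\xi .
\]
The class $\Gamma^r$ consists of the smooth functions on $\R^2$ with $\abs{\partial^\alpha a(z)}\le C_\alpha\br{z}^{r-\abs\alpha}$ for all $\alpha$. We use the following standard facts, for $a\in\Gamma^r$, $a'\in\Gamma^{r'}$ and $s\in\R$; see \cite[Chapter IV]{Sh}, \cite[Chapters 1, 2 and 4]{NR} and \cite[Chapter 4]{Fo}.
\begin{itemize}
\item[(P1)] $\Op(a)$ preserves $\Sch(\R)$ and maps $Q^s$ into $Q^{s-r}$, with norm controlled by finitely many $C_\alpha$. The inclusion $Q^s\subseteq Q^{s'}$ is compact if $s>s'$.
\item[(P2)] $\Op(a)\Op(a')-\Op(aa')\in\Op(\Gamma^{r+r'-2})$ and $\Op(a)^*-\Op(\overline a)\in\Op(\Gamma^{r-2})$.
\item[(P3)] Modulo $\Op(\Gamma^{r-2})$, $U\Op(a)U^{-1}$ equals $\Op(a\circ p^{-1})$, and $\F^{-1}\Op(a)\F$ equals $\Op(a\circ J^{-1})$. (In the Weyl quantization these identities are exact.)
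\item[(P4)] $H^{s/2}-\Op(\br{z}^s)\in\Op(\Gamma^{s-2})$.
\end{itemize}

\section{Estimates for a single family of packets}
\label{sec_family}
A \emph{profile} is a real-valued function $\Phi\in\Sch(\R)$. Given a profile, let $\phi:=\F^{-1}\Phi$ and
\[
\phi_m(x):=m^{1/4}\phi(\sqrt m\,x-m),\qquad T_\Phi b:=\sum_{m\in\Odd}b_m\phi_m .
\]
Then
\begin{align}
\label{eq_hat}
\widehat{\phi_m}(\xi)=m^{-1/4}\Phi(\xi/\sqrt m)e^{-2\pi i\sqrt m\,\xi}.
\end{align}
Let $\Phi^\sharp(x,\xi):=\Phi(\xi/x)$ for $x>0$ and $\Phi^\sharp(x,\xi):=0$ for $x\le0$. This function is homogeneous of degree zero and smooth away from the origin. Fix a smooth $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$, and define
\[
P_\Phi:=\Op(\chi(x)\Phi^\sharp),\qquad \Sigma v:=\big(m^{-1/4}v(\sqrt m)\big)_{m\in\Odd},\qquad L:=\frac1x\frac{d}{dx}.
\]
By \eqref{eq_hat}, $\ip{f}{\phi_m}=(\Sigma P_\Phi f)_m$ for $f\in\Sch(\R)$. In other words,
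\begin{align}
\label{eq_adjoint}
T_\Phi^*=\Sigma P_\Phi .
\end{align}

\begin{lemma}
\label{lemma_bounded}
\begin{itemize}
\item[(a)] The operators $L^nP_\Phi$, $n\ge0$, are bounded on $L^2(\R)$.
\item[(b)] $T_\Phi:\ell^2(\Odd)\to L^2(\R)$ is bounded, with norm at most a continuous seminorm of $\Phi\in\Sch(\R)$.
\item[(c)] If $a\in\Gamma^{-2}$, then $\Sigma\Op(a):L^2(\R)\to\ell^2(\Odd)$ is compact.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the smooth symbols that vanish for $x\le\frac12$ and satisfy
\[
\abs{\partial^\alpha a(x,\xi)}\le C_{\alpha,N}\,x^{-\abs\alpha}\br{\xi/x}^{-N}\qquad(x>\tfrac12)
\]
for all $\alpha$ and $N$. This class contains $\chi(x)\Phi^\sharp$, and it is contained in $\Gamma^0$ because $\abs{(x,\xi)}=x\br{\xi/x}$. It is stable under $\partial_x$ and under multiplication by $1/x$ and $\xi/x$. Since
\[
L\Op(a)=\Op\big(2\pi i(\xi/x)a+x^{-1}\partial_xa\big),
\]
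(a) follows from (P1), with bounds given by seminorms of $\Phi$.

For an interval $I$ and $y\in I$ we have $\abs I\abs{v(y)}^2\le2\int_I\abs v^2+2\abs I^2\int_I\abs{v'}^2$. The intervals $[\sqrt m,\sqrt{m+2}]$ have length $\asymp m^{-1/2}$, and summing over them gives
\[
\norm{\Sigma v}_{\ell^2}^2\lesssim\int_1^\infty\big(\abs v^2+\abs{Lv}^2\big)\,dx .
\]
With (a) and \eqref{eq_adjoint}, this proves (b). It also shows that $\Sigma$ is bounded on $Q^1$. If $a\in\Gamma^{-2}$, then $\Op(a):L^2\to Q^1$ is compact by (P1), and (c) follows.
\end{proof}

The next proposition collects all the analytic information that we need about one family.

\begin{prop}
\label{prop_calculus}
Let $\Phi,\Psi$ be profiles, and let $W:=\diag(\sqrt m)_{m\in\Odd}$.
\begin{itemize}
\item[(a)] $P_\Psi T_\Phi\equiv T_{\Psi\Phi}$.
\item[(b)] $UT_\Phi\equiv T_{\Phi(\cdot-1)}$.
\item[(c)] $T_\Phi T_\Phi^*=\sum_{\nu\in\Z}P_\Phi^*U^\nu P_\Phi$, with convergence in operator norm.
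\item[(d)] If $\sum_{\nu\in\Z}\Phi(\tau+\nu)^2=1$ for all $\tau$, then $T_\Phi^*T_\Phi\equiv I$.
\item[(e)] For $s\in\R$, the operator $H^{s/2}T_\Phi W^{-s}$ is bounded and $H^{s/2}T_\Phi W^{-s}\equiv T_{\br{\cdot}^s\Phi}$.
\end{itemize}
\end{prop}
\begin{proof}
For (a), (b) and (e) we take adjoints and use \eqref{eq_adjoint} and Lemma~\ref{lemma_bounded}(c).

(a) The symbol $(\chi(x)^2-\chi(x))(\Psi\Phi)^\sharp$ is a Schwartz function. Hence (P2) gives $P_\Phi P_\Psi^*-P_{\Psi\Phi}\in\Op(\Gamma^{-2})$.

(b) Since $m$ is odd, $\Sigma U=\Sigma$. Moreover $\Phi^\sharp\circ p^{-1}=\Phi(\cdot-1)^\sharp$. By (P3),
\[
\Sigma P_\Phi U^{-1}=\Sigma UP_\Phi U^{-1}\equiv\Sigma P_{\Phi(\cdot-1)}.
\]

(c) Let $f,h\in\Sch(\R)$ and $v:=P_\Phi f\cdot\overline{P_\Phi h}$. Define $F\in\Sch(\R)$ by $F(x^2/2):=v(x)/x$ for $x>0$, and $F:=0$ on $(-\infty,0]$. Poisson summation gives
\begin{align*}
\ip{T_\Phi^*f}{T_\Phi^*h}&=\sum_{n\in\Z}F(n+\tfrac12)
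=\sum_{\nu\in\Z}(-1)^\nu\int F(y)e^{2\pi i\nu y}\,dy\\
&=\sum_{\nu\in\Z}\int v(x)(-e^{\pi ix^2})^\nu\,dx=\sum_{\nu\in\Z}\ip{U^\nu P_\Phi f}{P_\Phi h}.
\end{align*}
For $\nu\ne0$, the $\nu$-th term has modulus at most $(2\pi\nu)^{-2}\norm{F''}_1$. Under the substitution $y=x^2/2$ the derivative $d/dy$ becomes $L$. Leibniz's rule and Lemma~\ref{lemma_bounded}(a) therefore give
\[
\norm{F''}_1=\int_{1/2}^\infty\abs{L^2v-2x^{-2}Lv+3x^{-4}v}\,dx\lesssim\norm f_2\norm h_2 .
\]
Thus $\norm{P_\Phi^*U^\nu P_\Phi}\lesssim\nu^{-2}$.

(d) Let $n\ge0$, $q:=\sqrt{m/(m+2n)}$ and $\theta:=2nq/(1+q)$. By \eqref{eq_hat},
\[
\ip{\phi_{m+2n}}{\phi_m}=q^{1/2}\int\Phi(q\tau)\Phi(\tau)e^{-2\pi i\theta\tau}\,d\tau .
\]
The functions $\Phi(q\,\cdot)\Phi$, $0<q\le1$, are bounded in $\Sch(\R)$, and $\theta\ge n/\sqrt{1+2n}$. So these entries are $O((1+n)^{-2})$ uniformly in $m$, and the Hermitian matrix $T_\Phi^*T_\Phi-I$ is the norm-convergent sum of its diagonals. For fixed $n$ and $m\to\infty$ we have $q\to1$, $\theta\to n$ and
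\[
\ip{\phi_{m+2n}}{\phi_m}\longrightarrow\int\Phi(\tau)^2e^{-2\pi in\tau}\,d\tau=\delta_{n,0}.
\]
Hence each diagonal of $T_\Phi^*T_\Phi-I$ is compact.

(e) We have $W^{-s}\Sigma P_\Phi=\Sigma\Op(a)$ with $a:=x^{-s}\chi(x)\Phi^\sharp\in\Gamma^{-s}$. On the support of $a$ we have $\abs z\ge\frac12$, so $a(\br z^s-\abs z^s)\in\Gamma^{-2}$. Also $a\abs z^s=\chi(x)(\br{\cdot}^s\Phi)^\sharp$. By (P2) and (P4), $\Op(a)H^{s/2}-P_{\br{\cdot}^s\Phi}\in\Op(\Gamma^{-2})$.
\end{proof}

\section{Basis expansions}
\label{sec_basis}
\subsection{Representation of the synthesis operator}
We want to cut phase space sharply into sectors. This becomes possible once compact operators are discarded.

The Calkin algebra of $L^2(\R)\oplus\ell^2(\Odd)$, that is, the bounded operators modulo the compact ones, is a $C^*$-algebra. Fix a faithful unital representation of it on a Hilbert space. The two coordinate projections split this space as $\mathcal H\oplus\mathcal K$. Each bounded operator $Y$ between the spaces $L^2(\R)$ and $\ell^2(\Odd)$, or on one of them, induces an operator $[Y]$ between the corresponding spaces $\mathcal H$ and $\mathcal K$. The map $Y\mapsto[Y]$ is linear and contractive, and it respects products and adjoints. We keep writing $U$ and $\F$ for the unitary operators $[U]$ and $[\F]$.

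We identify homogeneous functions of degree zero on $\R^2\setminus\{0\}$ with functions on the unit circle. If $a$ is such a function and is smooth, let
\[
M(a):=[\Op(\chi(\abs z)a)].
\]
By (P1) and (P2), $M$ is a unital $*$-homomorphism. It is contractive for the supremum norm, because $r^2-\abs a^2$ is the square of a smooth real function when $r>\norm a_\infty$. So $M$ extends to continuous functions and then, by the spectral theorem, to bounded Borel functions. In particular, every sector $S$ has an orthogonal projection $M(1_S)$, and disjoint sectors have orthogonal ranges. By (P3) and the uniqueness of the spectral measure,
\begin{align}
\label{eq_cov}
UM(a)U^{-1}=M(a\circ p^{-1}),\qquad\F^{-1}M(a)\F=M(a\circ J^{-1})
\end{align}
for all bounded Borel functions $a$. Finally, $M(\Phi^\sharp)=[P_\Phi]$ for every profile, since $(\chi(\abs z)-\chi(x))\Phi^\sharp$ is a Schwartz function.

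\begin{lemma}
\label{lemma_rep}
Let $c\in\R$ and $S:=\{(x,\xi):x>0,\ c-\frac12\le\xi/x<c+\frac12\}$. There is an isometry $V:\mathcal K\to\mathcal H$ with $VV^*=M(1_S)$ such that, for every profile $\Phi$,
\begin{align}
\label{eq_rep}
[T_\Phi]=\sum_{\nu\in\Z}U^\nu M\big(\Phi(\cdot+\nu)^\sharp\big)V ,
\end{align}
with convergence in operator norm.
\end{lemma}
\begin{proof}
Let $\Theta$ be a profile equal to $1$ on $[c-\frac12,c+\frac12]$, and set $V:=M(1_S)[T_\Theta]$. Two applications of Proposition~\ref{prop_calculus}(a) give
\[
M(1_S)[T_\Phi]=M(1_S)M(\Theta^\sharp)[T_\Phi]=M(1_S)[T_{\Theta\Phi}]=M(\Phi^\sharp)V .
\]
By \eqref{eq_cov} and Proposition~\ref{prop_calculus}(b), it follows that
\begin{align}
\label{eq_piece}
M(1_{p^\nu S})[T_\Phi]=U^\nu M(1_S)[T_{\Phi(\cdot+\nu)}]=U^\nu M\big(\Phi(\cdot+\nu)^\sharp\big)V .
\end{align}
The sectors $p^\nu S$, $\nu\in\Z$, partition the half-plane $x>0$. If $\Phi$ has compact support, then $[T_\Phi]=M(\Psi^\sharp)[T_\Phi]$ for a compactly supported profile $\Psi$ that equals $1$ on the support of $\Phi$. Finitely many of the sectors cover the support of $\Psi^\sharp$, so \eqref{eq_rep} follows by summing \eqref{eq_piece}. In general, the $\nu$-th term of \eqref{eq_rep} has norm at most $\norm V\sup_{\abs{\tau-c}\le1/2}\abs{\Phi(\tau+\nu)}$. Together with Lemma~\ref{lemma_bounded}(b), this shows that both sides depend continuously on $\Phi\in\Sch(\R)$. Hence \eqref{eq_rep} holds for all profiles.

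For $\nu\neq0$ we have $M(1_S)U^\nu M(1_S)=M(1_{S\cap p^\nu S})U^\nu=0$. Proposition~\ref{prop_calculus}(c) then gives
\[
VV^*=\sum_{\nu\in\Z}M(1_S\Theta^\sharp)U^\nu M(\Theta^\sharp1_S)=M(1_S),
\]
so $V$ is a partial isometry. If $\Phi$ is chosen as in Proposition~\ref{prop_calculus}(d), then $[T_\Phi]$ is injective. By \eqref{eq_rep}, $V$ is injective too, and it is therefore an isometry.
\end{proof}

\subsection{The twelve sectors}
For $k=1,2,3$ consider the following data.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|c|cccc|cc}
k&j_k&c_k&t_k(x,\xi)&z_{k-1}&y_k^+&y_k^-&z_k&\alpha_k^+&\alpha_k^-\\ \hline
1&0&0&\xi/x+\frac12&(2,-1)&(5,-2)&(5,2)&(2,1)&\frac1{10}&\frac9{10}\\
2&1&-\frac32&2-x/\xi&(2,1)&(5,3)&(3,2)&(1,1)&\frac13&\frac12\\
3&0&\frac32&\xi/x-1&(1,1)&(2,3)&(3,5)&(1,2)&\frac12&\frac23
\end{array}
\]
We extend the table to $k\in\Z$ by rotation. When $k$ increases by $3$, the integer $j_k$ increases by $1$, the vectors are multiplied by $J$, the function $t_k$ is composed with $J^{-1}$, and $c_k,\alpha_k^\pm$ stay the same. Reading $j_k$ modulo $4$, everything has period $12$, and $(j_k,c_k)$ runs through the twelve pairs $(j,c)$ in \eqref{eq_packets}. The points $z_k$ are the vertices of the cross.

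The function $t_k$ is considered on the half-plane $J^{j_k}\{x>0\}$, where it is given by $t_k(J^{j_k}(x,\xi))=\xi/x-c_k+\frac12$. It increases counterclockwise and takes the values $0,\alpha_k^+,\alpha_k^-,1$ at $z_{k-1},y_k^+,y_k^-,z_k$. Define
\[
S_k:=\{0\le t_k<1\},\qquad S_k^+:=\{0\le t_k<\alpha_k^+\},\qquad S_k^-:=\{\alpha_k^-\le t_k<1\}.
\]
The sectors $S_1,\dots,S_{12}$ partition $\R^2\setminus\{0\}$, and the $24$ sectors $S_k^\pm$ are pairwise disjoint. Let
\[
p_k:=J^{j_k}pJ^{-j_k},\qquad U_k:=\F^{-j_k}U\F^{j_k}.
\]
Then $t_k\circ p_k=t_k+1$ and, by \eqref{eq_cov}, $U_kM(a)U_k^{-1}=M(a\circ p_k^{-1})$. Note that $j_k$ is even exactly when $k$ is odd, and that $\F^2$ commutes with $U$. Hence $(p_k,U_k)=(p,U)$ for odd $k$, and $(p_k,U_k)=(p',U')$ for even $k$, where $p'$ is given by \eqref{eq_shears} and $U':=\F^{-1}U\F$.

The next lemma is the reason for choosing the cross.

\begin{lemma}
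\label{lemma_cycle}
For every $k\in\Z$,
\begin{align}
\label{eq_sectors}
&p_kS_k^+=S_{k+1}^+,\qquad p_k^{-1}S_k^-=S_{k-1}^-,\\
\label{eq_sign}
&U_{k+11}\cdots U_{k+1}U_k=-I .
\end{align}
\end{lemma}
\begin{proof}
Applying $p,p',p$ in succession gives
\begin{align*}
z_0=(2,-1)&\mapsto(2,1)\mapsto(1,1)\mapsto(1,2)=Jz_0,\\
y_1^+=(5,-2)&\mapsto(5,3)\mapsto(2,3)\mapsto(2,5)=Jy_1^+,\\
y_0^-=(5,-3)&\mapsto(5,2)\mapsto(3,2)\mapsto(3,5)=Jy_0^- .
\end{align*}
Thus $p_kz_{k-1}=z_k$, $p_ky_k^+=y_{k+1}^+$ and $p_ky_{k-1}^-=y_k^-$ for $k=1,2,3$, and by rotation for all $k$. The sector $S_k^+$ runs from $z_{k-1}$ to $y_k^+$, and $S_k^-$ runs from $y_k^-$ to $z_k$, each including its first ray and excluding its last. This proves \eqref{eq_sectors}.

By Fresnel's integral, $U'$ is convolution with $-e^{\pi i/4}e^{-\pi ix^2}$. So $UU'U$ has the integral kernel
\[
-e^{\pi i/4}e^{\pi i(x^2-(x-y)^2+y^2)}=-e^{\pi i/4}e^{2\pi ixy},
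\]
that is, $UU'U=-e^{\pi i/4}\F^{-1}$. Conjugation by $\F$ exchanges $U$ and $U'$, so $U'UU'$ is the same operator. The product in \eqref{eq_sign} is its fourth power, which is $-I$.
\end{proof}

\subsection{A criterion at the critical density}
Let $G_1,\dots,G_{12}$ be strictly positive profiles and $\Phi_k(\tau):=G_k(\tau-c_k+\frac12)$. The synthesis operator of the twelve families is
\begin{align}
\label{eq_T}
T:\ell^2(\Odd)^{12}\to L^2(\R),\qquad T(b^1,\dots,b^{12}):=\sum_{k=1}^{12}T_kb^k,\qquad T_k:=\F^{-j_k}T_{\Phi_k}.
\end{align}
We measure aliasing by the ratios
\[
w_{k,\nu}(t):=\frac{G_k(t+\nu)}{G_k(t)},\qquad(0\le t<1,\ \nu\in\Z).
\]
Let $\widetilde w_{k,\nu}(t):=0$ in the following three cases: $\nu=0$; $\nu=1$ and $t<\alpha_k^+$; $\nu=-1$ and $t\ge\alpha_k^-$. In all other cases let $\widetilde w_{k,\nu}(t):=w_{k,\nu}(t)$. Define
\begin{align}
\label{eq_Delta}
\mu:=\max_{k}\max_{\abs\nu\le1}\sup_{0\le t<1}w_{k,\nu}(t)\ge1,\qquad
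\Delta:=\Big(\sum_{k=1}^{12}\sup_{0\le t<1}\sum_{\nu\in\Z}\widetilde w_{k,\nu}(t)^2\Big)^{1/2}.
\end{align}
In contrast to Daubechies' criterion, the following one does not require the aliasing across the boundaries of the sectors to be small.

\begin{theorem}
\label{th_crit}
If $12\mu^{11}\Delta<1$, then $T$ is a Fredholm operator.
\end{theorem}
\begin{proof}
It suffices to show that $[T]:=([T_1],\dots,[T_{12}]):\mathcal K^{12}\to\mathcal H$ is invertible. Indeed, $[T][T]^*$ and $[T]^*[T]$ are then invertible. Faithful unital representations of $C^*$-algebras preserve spectra, so $TT^*$ and $T^*T$ are invertible modulo compact operators, and $T$ is Fredholm by Atkinson's theorem.

\step{Step 1}. We factor $[T]$.

Let $V_k$ be $\F^{-j_k}$ times the isometry that Lemma~\ref{lemma_rep} provides for $c=c_k$. Then $V_k$ is an isometry and $V_kV_k^*=M(1_{S_k})$. Since the sectors $S_k$ form a partition, $\mathcal V:=(V_1,\dots,V_{12}):\mathcal K^{12}\to\mathcal H$ is unitary. By \eqref{eq_rep} and \eqref{eq_cov},
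\[
[T]\mathcal V^*=\sum_{k=1}^{12}\sum_{\nu\in\Z}U_k^\nu M\big(1_{S_k}G_k(t_k+\nu)\big)=(I+\N+R)M(\eta),
\]
where $\eta:=\sum_k1_{S_k}G_k(t_k)$, $\N:=\N_++\N_-$, and
\[
\N_\pm:=\sum_{k=1}^{12}U_k^{\pm1}M\big(1_{S_k^\pm}w_{k,\pm1}(t_k)\big),\qquad
R:=\sum_{k=1}^{12}\sum_{\nu\in\Z}U_k^\nu M\big(1_{S_k}\widetilde w_{k,\nu}(t_k)\big).
\]
The function $\eta$ is bounded below by a positive constant, so $M(\eta)$ is invertible.

\step{Step 2}. We show that $I+\N$ is invertible and $\norm{(I+\N)^{-1}}\le12\mu^{11}$.

Let $\mathcal H_k^\pm$ be the range of $M(1_{S_k^\pm})$. These $24$ subspaces are mutually orthogonal, and $\N$ vanishes on the orthogonal complement of their sum. By \eqref{eq_sectors}, $\N$ maps $\mathcal H_k^\pm$ into $\mathcal H_{k\pm1}^\pm$ with norm at most $\mu$. Hence $\norm\N\le\mu$.

On $\mathcal H_k^+$, the operator $\N^{12}$ is a product in which $U_k,\dots,U_{k+11}$ alternate with operators $M(a)$, $a\ge0$. Moving the latter to the right by covariance, we obtain $U_{k+11}\cdots U_kM(\rho_k^+)$, where $\rho_k^+\ge0$ is bounded and vanishes outside $S_k^+$. In the same way, on $\mathcal H_k^-$ we obtain $(U_k\cdots U_{k-11})^{-1}M(\rho_k^-)$, where $\rho_k^-\ge0$ vanishes outside $S_k^-$. Therefore \eqref{eq_sign} gives
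\[
\N^{12}=-M(\rho),\qquad\rho:=\sum_{k=1}^{12}(\rho_k^++\rho_k^-)\ge0 .
\]
Consequently,
\[
(I+\N)\sum_{n=0}^{11}(-\N)^n=I-\N^{12}=M(1+\rho).
\]
The two factors on the left commute, and the right-hand side has an inverse of norm at most $1$. The claim follows.

\step{Step 3}. We show that $\norm R\le\Delta$.

For fixed $k$, the terms of $R$ take values in the ranges of the projections $M(1_{p_k^\nu S_k})$, $\nu\in\Z$, which are mutually orthogonal. So for $v\in\mathcal H$,
\[
\norm{Rv}\le\sum_{k=1}^{12}\Big(\sup_{0\le t<1}\sum_\nu\widetilde w_{k,\nu}(t)^2\Big)^{1/2}\norm{M(1_{S_k})v}\le\Delta\norm v .
\]
By Step 2, $\norm{(I+\N)^{-1}R}<1$. Hence $I+\N+R$ is invertible, and so is $[T]$.
\end{proof}

\subsection{Gaussian windows}
Since $\widehat{\varphi_c}(\tau)=(2\sigma)^{1/4}e^{-\pi\sigma(\tau-c)^2}$, the packets \eqref{eq_packets} correspond to $\Phi_k=\widehat{\varphi_{c_k}}$. We verify the criterion with an additional weight, which will be used in Section~\ref{sec_decay}.

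\begin{lemma}
\label{lemma_gauss}
Let $s\ge0$, $\sigma\ge8+14s$ and $\Phi_k:=\br{\cdot}^s\widehat{\varphi_{c_k}}$. Then $12\mu^{11}\Delta<\frac12$.
\end{lemma}
\begin{proof}
Let $\beta:=\pi\sigma\ge25+43s$. From $\br{\tau+\nu}\le(1+\abs\nu)\br\tau$ we get
\[
w_{k,\nu}(t)\le(1+\abs\nu)^se^{-\beta\nu(\nu+2t-1)}.
\]
The quantity $\nu(\nu+2t-1)$ equals $2t$ for $\nu=1$ and $2(1-t)$ for $\nu=-1$. Hence $\mu\le2^s$. Since $\alpha_k^+\ge\frac1{10}$ and $\alpha_k^-\le\frac9{10}$, we also have $\widetilde w_{k,\pm1}\le2^se^{-\beta/5}$. For $\abs\nu\ge2$ the same quantity is at least $\abs\nu$, so
\[
\sum_{\abs\nu\ge2}w_{k,\nu}(t)^2\le\sum_{\abs\nu\ge2}4^{s\abs\nu}e^{-2\beta\abs\nu}\le\sum_{\abs\nu\ge2}e^{-\beta\abs\nu}\le e^{-2\beta/5}.
\]
Thus $\Delta^2\le12\cdot3\cdot4^se^{-2\beta/5}$. As $12\log2<43/5$, we conclude that
\[
12\mu^{11}\Delta\le72\cdot2^{12s}e^{-\beta/5}\le72e^{-5}<\tfrac12 .\qedhere
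\]
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{th_basis}
Let $\sigma\ge8$. There exist $m_0\ge1$ and a finite set $E\subseteq\R$ such that the system $\G$ in \eqref{eq_system} is a Riesz basis of $L^2(\R)$. For every $d\ge1$, the Gaussians
\[
\G^d:=\{g^{(1)}\otimes\dots\otimes g^{(d)}\mid g^{(1)},\dots,g^{(d)}\in\G\}
\]
form a Riesz basis of $L^2(\R^d)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{th_crit} and Lemma~\ref{lemma_gauss} with $s=0$, the synthesis operator $T$ of the packets \eqref{eq_packets} is Fredholm. Consider the subspaces of $\ker T$ formed by the sequences that vanish for $m<m_0$. They are finite-dimensional, decrease with $m_0$, and have trivial intersection. So one of them is trivial. For that $m_0$, the restriction of $T$ to the sequences supported in $m\ge m_0$ is injective and Fredholm. It is thus an isomorphism onto a closed subspace $\mathcal R\subseteq L^2(\R)$ of finite codimension.

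The translates of $e^{-\pi x^2}$ span a dense subspace of $L^2(\R)$, because the Fourier transform of this function has no zeros. Their classes therefore span the finite-dimensional space $L^2(\R)/\mathcal R$. Choose $E$ so that the translates by $u\in E$ give a basis of this quotient. Then the synthesis operator $\T:\ell^2(\G)\to L^2(\R)$ is bounded and bijective, which means that $\G$ is a Riesz basis. The synthesis operator of $\G^d$ is $\T^{\otimes d}$, which is invertible as well.
\end{proof}

\begin{rem}
The propagator of a real quadratic Hamiltonian is unitary and maps Gaussians to Gaussians. It therefore carries $\G^d$ to a Riesz basis of Gaussians with the same bounds. In particular, every $L^2$ solution of the free Schr\"odinger (or paraxial wave) equation has a unique and stable expansion in one fixed family of exact Gaussian beams, with coefficients that do not depend on time.
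\end{rem}

\begin{rem}
The criterion is not special to Gaussians. For $G_k(t)=1/\cosh(\beta(t-\frac12))$ we have $\mu=1$ and $\Delta=O(e^{-\beta/5})$ as $\beta\to\infty$. So the translates, modulates and dilates of the hyperbolic secant also contain a Riesz basis.
\end{rem}

\section{Decay estimates for the coefficients}
\label{sec_decay}
The packet $\varphi_{j,c,m}$ has center $\sqrt m\,J^j(1,c)$ and squared spread $\frac1{4\pi}(\frac m\sigma+\frac\sigma m)$. Hence the number of elements of $\G^d$ with center in a ball of large radius $r$ about the origin is $\asymp r^{2d}$. We enumerate $\G^d=\{g_n:n\ge1\}$ so that $\abs{z(g_n)}$ is nondecreasing. Then
\begin{align}
\label{eq_growth}
\lambda(g_n)\asymp\br{z(g_n)}\asymp n^{1/(2d)}.
\end{align}

\subsection{Smoothness and decay}
The next theorem describes the coefficients of the exact expansion, although we have no formula for the dual basis.

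\begin{theorem}
\label{th_decay}
Let $s\ge0$ and $\sigma\ge8+14s$, and let $\G^d$ be as in Theorem~\ref{th_basis}. A function $f=\sum_nb_ng_n\in L^2(\R^d)$ belongs to $Q^s$ if and only if $\sum_nn^{s/d}\abs{b_n}^2<\infty$. Moreover,
\[
\norm f_{Q^s}^2\asymp\sum_{n\ge1}n^{s/d}\abs{b_n}^2 .
\]
\end{theorem}
\begin{proof}
Let $\T$ be the synthesis operator of $\G$. Let $W$ now be the diagonal operator on $\ell^2(\G)$ with entry $\sqrt m$ at $\varphi_{j,c,m}$ and entry $1$ at the remaining elements. For $r\in\C$ define $\T_r:=H^{r/2}\T W^{-r}$ on finite sequences.

\step{Step 1}. We show that $\T_s:\ell^2(\G)\to L^2(\R)$ is invertible.

Since $H$ commutes with $\F$, Proposition~\ref{prop_calculus}(e) shows that $\T_r$ is bounded for real $r$. It also shows that $\T_r$ arises from the operator \eqref{eq_T} with $\Phi_k=\br{\cdot}^r\widehat{\varphi_{c_k}}$ by a compact perturbation and the removal and addition of finitely many columns. By Theorem~\ref{th_crit} and Lemma~\ref{lemma_gauss}, $\T_r$ is Fredholm for $0\le r\le s$.

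Imaginary powers of $H$ and $W$ are unitary, so $\norm{\T_r}=\norm{\T_{\re r}}$. If $b$ is a finite sequence and $h$ is a finite sum of Hermite functions, then $r\mapsto\ip{\T_rb}{h}$ is entire and bounded on vertical strips. By the three lines theorem, $\norm{\T_r}$ is locally bounded, and by Cauchy's estimates $r\mapsto\T_r$ is continuous in norm. Therefore $\ind\T_s=\ind\T_0=0$. Finally,
\begin{align}
\label{eq_intertwine}
H^{-s/2}\T_s=\T W^{-s}
\end{align}
is injective. So $\T_s$ is injective, and hence invertible.

\step{Step 2}. We pass to $\R^d$.

Let $H_l$ and $W_l$ denote the one-dimensional operators acting on the $l$-th tensor factor. By \eqref{eq_intertwine} and Step 1, $\T^{\otimes d}W_l^{-s}$ equals $H_l^{-s/2}$ times an invertible operator. Thus $\norm{H_l^{s/2}f}_2\asymp\norm{W_l^sb}_{\ell^2}$, and one side is finite exactly when the other is. Expansion in Hermite functions gives $\sum_l\norm{H_l^{s/2}f}_2^2\asymp\norm f_{Q^s}^2$. By \eqref{eq_growth}, the $n$-th entry of $\sum_lW_l^{2s}$ is $\asymp\br{z(g_n)}^{2s}\asymp n^{s/d}$. Summing over $l$ completes the proof.
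\end{proof}

\subsection{Approximation by finite expansions}
Let $f_N=\sum_{n\le N}b^N_ng_n$ be the orthogonal projection of $f$ onto the span of $g_1,\dots,g_N$, and put $b_n^N:=0$ for $n>N$. These coefficients solve
\begin{align}
\label{eq_gram}
\sum_{n\le N}\ip{g_n}{g_{n'}}\,b^N_n=\ip f{g_{n'}},\qquad(1\le n'\le N),
\end{align}
a linear system whose matrix consists of explicit Gaussian integrals.

\begin{coro}
\label{coro_approx}
In the setting of Theorem~\ref{th_decay}, the condition number of \eqref{eq_gram} is bounded independently of $N$, and
\[
\norm{f-f_N}_2+\norm{b-b^N}_{\ell^2}\lesssim N^{-s/(2d)}\norm f_{Q^s}.
\]
\end{coro}
\begin{proof}
By \eqref{eq_riesz}, the eigenvalues of the matrix lie in $[A,B]$, and
\[
A\norm{b-b^N}_{\ell^2}^2\le\norm{f-f_N}_2^2\le\Big\lVert\sum_{n>N}b_ng_n\Big\rVert_2^2\le BN^{-s/d}\sum_{n>N}n^{s/d}\abs{b_n}^2 .
\]
Now apply Theorem~\ref{th_decay}.
\end{proof}

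\begin{rem}
No sequence of $N$-dimensional subspaces has a better rate on $Q^s$. Indeed, such a subspace is orthogonal to a unit vector in the span of the first $N+1$ Hermite functions, and this vector has $Q^s$-norm $\lesssim N^{s/(2d)}$.
\end{rem}

\section{Constraints on Gaussian bases}
\label{sec_constraints}
In this section $\{g_n:n\ge1\}$ is an arbitrary Riesz basis of $L^2(\R^d)$ consisting of Gaussians \eqref{eq_gauss}. We write $A,B$ for its bounds and $\T$ for its synthesis operator.

\subsection{The growth of the spreads}
We first show that the relation between spread and center in \eqref{eq_growth} is optimal up to a logarithmic factor.

\begin{theorem}
\label{th_spread}
Let $r_n:=2+\abs{z(g_n)}$. Then
\[
\sup_{n\ge1}\frac{\lambda(g_n)\log^2r_n}{r_n}=\infty .
\]
\end{theorem}
\begin{rem}
In particular, the packets of C\'ordoba and Fefferman \cite{CF}, which have width $\br\omega^{-1/2}$ at frequency $\omega$, cannot form a Riesz basis for any choice of centers.
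\end{rem}
\begin{proof}[Proof of Theorem~\ref{th_spread}]
Suppose that the supremum is finite. Let $I_j:=\{n:2^j\le r_n<2^{j+1}\}$ for $j\ge1$. Then $\lambda(g_n)\le\lambda_j:=C2^jj^{-2}$ for $n\in I_j$.

\step{Step 1}. We show that $\#I_j\lesssim4^{dj}$.

For $n\in I_j$ we have $\ip{Hg_n}{g_n}=\abs{z(g_n)}^2+\lambda(g_n)^2\le C_14^j$. So the spectral projection $\Pi$ of $H$ onto $[0,2C_14^j]$ satisfies $\norm{\Pi g_n}_2^2\ge\frac12$. On the other hand, $\sum_n\norm{\Pi g_n}_2^2\le B\operatorname{rank}\Pi\lesssim4^{dj}$. In particular, $r_n\to\infty$.

\step{Step 2}. Let $Z$ be one of the operators $X_l,D_l$, and let $\zeta_n$ be the corresponding coordinate of $z(g_n)$. We show that
\[
K_Zb:=\sum_nb_nr_n^{-1}(Z-\zeta_n)g_n
\]
defines a compact operator from $\ell^2$ to $L^2(\R^d)$.

Fix $j$ and consider the entire function with values in the operators $\ell^2(I_j)\to L^2(\R^d)$ given by
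\[
F(w)b:=\sum_{n\in I_j}b_ne^{w(Z-\zeta_n)}g_n .
\]
On the imaginary axis $e^{wZ}$ is unitary and $\abs{e^{-w\zeta_n}}=1$, so $\norm{F(w)}\le\sqrt B$ there. Since $\abs{g_n}^2$ and $\abs{\widehat{g_n}}^2$ are normal densities, $\norm{e^{w(Z-\zeta_n)}g_n}_2\le e^{(\re w)^2\lambda_j^2}$. By Step 1,
\[
\norm{F(w)}\le(\#I_j)^{1/2}e^j\le e^{C_2j},\qquad(\abs{\re w}\le\sqrt j/\lambda_j).
\]
The three lines theorem now gives $\norm{F(w)}\lesssim1$ on the narrower strip $\abs{\re w}\le1/(\sqrt j\lambda_j)$. By Cauchy's estimate, $\norm{F'(0)}\lesssim\sqrt j\,\lambda_j$. Hence the restriction of $K_Z$ to $\ell^2(I_j)$ has finite rank and norm $\lesssim2^{-j}\sqrt j\,\lambda_j\lesssim j^{-3/2}$. These norms are summable, which proves the claim.

Let $Yb:=\sum_nb_nr_n^{-1}g_n$. Then
\begin{align}
\label{eq_ZY}
ZY=\T\diag(\zeta_n/r_n)+K_Z ,
\end{align}
and therefore $Y:\ell^2\to Q^1$ is bounded.

\step{Step 3}. We compute the index of $Y$ in two ways.

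Let $\Lambda_+$ and $\Lambda_-$ be the even and odd parts of the exterior algebra of $\C^d$. Both have dimension $2^{d-1}$. Let $e_l$ be exterior multiplication by the $l$-th basis vector, and set
\begin{align*}
\mathcal D&:=\sum_{l=1}^d\big((X_l+iD_l)\otimes e_l+(X_l-iD_l)\otimes e_l^*\big),\\
\gamma(u,\omega)&:=\sum_{l=1}^d\big((u_l+i\omega_l)e_l+(u_l-i\omega_l)e_l^*\big).
\end{align*}
Both operators are symmetric and reverse parity. The anticommutation relations of the $e_l,e_l^*$, together with $[X_l+iD_l,X_l-iD_l]=1/\pi$, give
\[
\gamma(z)^2=\abs z^2I,\qquad\mathcal D^2(h_\alpha\otimes v)=\frac{\abs\alpha+q}{\pi}\,h_\alpha\otimes v\quad\text{for $v$ of degree $q$}.
\]
Thus $\ker\mathcal D$ is spanned by the even element $h_0\otimes1$. Every other eigenspace of $\mathcal D^2$ is finite-dimensional, and $\mathcal D$ acts on it as the square root of the eigenvalue times a unitary map that exchanges the even and odd parts. It follows that the restrictions $\mathcal D_\pm:Q^1\otimes\Lambda_\pm\to L^2(\R^d)\otimes\Lambda_\mp$ are Fredholm of index $\pm1$.

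By \eqref{eq_ZY},
\[
\mathcal D_\pm(Y\otimes I)\equiv(\T\otimes I)\diag\big(r_n^{-1}\gamma(z(g_n))|_{\Lambda_\pm}\big).
\]
The last factor consists of square blocks whose singular values $\abs{z(g_n)}/r_n$ tend to $1$. So the right-hand side is Fredholm of index zero. Hence $Y$ is Fredholm, and $2^{d-1}\ind Y\pm1=0$ for both choices of sign. This is impossible.
\end{proof}

\subsection{The Riesz bounds}
The second constraint shows that a basis of Gaussians cannot be obtained as a small perturbation of an orthonormal basis.

\begin{prop}
\label{prop_gap}
In every dimension, $B/A\ge121/64$.
\end{prop}
\begin{proof}
Time-frequency shifts and metaplectic operators act transitively on Gaussians, up to phase factors. So we may assume that $g_1=h_0$. Let $v_l:=h_{(l,0,\dots,0)}$ and
\[
a_l:=\sum_{n\ge2}\abs{\ip{v_l}{g_n}}^2,\qquad(l\ge0).
\]
For $l\ge1$ we have $v_l\perp g_1$, and hence $A\le a_l\le B$. The Gram matrix $\mathbf G=\T^*\T$ has unit diagonal and satisfies $(B-\mathbf G)(\mathbf G-A)\ge0$. The first diagonal entry of this inequality gives
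\[
a_0\le A+B-AB-1\le(\sqrt B-\sqrt A)^2 .
\]
By Mehler's formula \cite[Chapter 1]{Fo}, the operator $\sum_l(-\frac14)^l\ip{\cdot}{v_l}v_l$ has a positive Gaussian as its Weyl symbol. The Wigner distribution of each $g_n$ is positive too. Therefore $\sum_l(-\frac14)^la_l\ge0$, and
\[
a_0\ge A\sum_{l\text{ odd}}4^{-l}-B\sum_{l\ge2\text{ even}}4^{-l}=\frac{4A-B}{15}.
\]
With $\kappa:=\sqrt{B/A}\ge1$, the two estimates give $15(\kappa-1)^2\ge4-\kappa^2$, that is, $(8\kappa-11)(2\kappa-1)\ge0$. Hence $\kappa\ge11/8$.
\end{proof}

\end{document}
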